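\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\Sc{\mathcal{S}}
\newcommand\re{\operatorname{Re}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[]{Existence of extremisers to endpoint Airy Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the endpoint Airy Strichartz inequality of Kenig, Ponce and Vega,
$$
\|D^{\frac5{2r}-\frac14}e^{-t\partial_x^3}f\|_{L^q_xL^r_t}\le C\|f\|_{L^2},\qquad \tfrac2q+\tfrac1r=\tfrac12,
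$$
has an extremiser for every sufficiently large finite $r$. The proof superposes a wave of low frequency on a wave packet of high frequency, and it does not need the sharp constant of the limiting Schr\"odinger problem. For every $2<r<\infty$ we find the exact threshold for compactness of real extremising sequences. We also show that the best constant exceeds the value given by concentrating Gaussians for all $r>7$. In particular, the $L^5_xL^{10}_t$ inequality of the mass-critical KdV theory has an extremiser if Gaussians extremise the corresponding Schr\"odinger inequality.
\end{abstract}

\maketitle

\section{Introduction}
The generalized Korteweg--de Vries equations $\partial_tu+\partial_x^3u\pm\partial_x(u^p)=0$ have the Airy equation $\partial_tu+\partial_x^3u=0$ as their linear part. Its solution with initial datum $f$ is
$$
e^{-t\partial_x^3}f(x)=(2\pi)^{-1/2}\int_\R e^{ix\xi+it\xi^3}\widehat f(\xi)\,d\xi .
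$$
Let $D^\alpha$ be the Fourier multiplier $|\xi|^\alpha$. The well-posedness theory of Kenig, Ponce and Vega \cite{KPV91,KPV93} rests on the inequalities
\begin{equation}\label{eq:KPV}
\|D^{\alpha}e^{-t\partial_x^3}f\|_{L^q_xL^r_t}\le C\|f\|_2,
\qquad \frac2q+\frac1r=\frac12,\quad \alpha=\frac5{2r}-\frac14,
\end{equation}
which hold for $2\le r\le\infty$. The case $r=2$ is Kato's smoothing identity and $r=\infty$ is the maximal function estimate. The case $r=6$ is the symmetric Strichartz inequality. The case $r=10$,
\begin{equation}\label{eq:510}
\|e^{-t\partial_x^3}f\|_{L^5_xL^{10}_t}\le C\|f\|_2,
\end{equation}
controls the scattering norm of the mass-critical equation $p=5$, see \cite{KKSV,Tao}.

Hundertmark and Shao \cite{HS} showed that the non-endpoint inequality $\|e^{-t\partial_x^3}f\|_{L^8_{t,x}}\le C\|f\|_2$ has extremisers. Their argument uses that highly oscillatory profiles are negligible in $L^8_{t,x}$. The inequalities \eqref{eq:KPV} are endpoints, in the sense that these profiles are not negligible. They behave like solutions of the Schr\"odinger equation, and an extremising sequence may be lost to them.

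Throughout, $q$ and $\alpha$ are determined by $r$ as in \eqref{eq:KPV}, and
$$
T_rf:=D^\alpha e^{-t\partial_x^3}f,\qquad
\A_r:=\sup\{\|T_rf\|_{L^q_xL^r_t}:\ \|f\|_2=1\}.
$$
Let $G$ be the group of maps $\widehat f(\xi)\mapsto\lambda^{-1/2}e^{ix_0\xi+it_0\xi^3}\widehat f(\xi/\lambda)$, where $\lambda>0$ and $x_0,t_0\in\R$. It preserves both sides of \eqref{eq:KPV}, and it maps real functions to real functions.

\begin{definition}
A nonzero $f\in L^2$ is an \emph{extremiser} if $\|T_rf\|_{L^q_xL^r_t}=\A_r\|f\|_2$. A sequence $(f_n)$ is \emph{extremising} if $\|f_n\|_2=1$ and $\|T_rf_n\|_{L^q_xL^r_t}\to\A_r$. It is \emph{precompact modulo symmetries} if $(\gamma_nf_n)$ is precompact in $L^2$ for some $\gamma_n\in G$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:existence}
There is $r_0<\infty$ such that \eqref{eq:KPV} has an extremiser for every $r\in(r_0,\infty)$. For these $r$, every real-valued extremising sequence is precompact modulo symmetries.
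\end{theorem}

To our knowledge, apart from cases in which the inequality is an identity, no endpoint Airy Strichartz inequality was previously known to have an extremiser.

The endpoint problem goes back to Shao \cite{Shao}, who considered $r=6$. Frank and Sabin \cite{FS} treated the other endpoint family $\|D^{1/q}e^{-t\partial_x^3}f\|_{L^q_tL^r_x}\le C\|f\|_2$, in which the time integral is the outer one. They showed that compactness is equivalent to a strict inequality between the best constant and a multiple of the Schr\"odinger constant. The multiple comes from concentration at two opposite frequencies, a mechanism found for the sphere by Christ and Shao \cite{CS}; see also \cite{FLS,BOQ}. Frank and Sabin left the strict inequality undecided, noting that Gaussian trial functions give a correction of the wrong sign. On numerical evidence, Valenzuela, Freire and Mu\~noz \cite{VFM} conjecture that no inequality in that family has an extremiser. With the norms in the order of \eqref{eq:KPV}, Farah and Versieux \cite{FV} found extremisers for the non-endpoint inequalities $\dot H^{(k-4)/2k}\to L^{5k/4}_xL^{5k/2}_t$, $k>4$. The case $k=4$, which is \eqref{eq:510}, is outside their result.

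The first step towards Theorem \ref{thm:existence} is the analogue of the Frank--Sabin criterion. Let
$$
Sg(y,s):=(2\pi)^{-1/2}\int_\R e^{is\sigma-iy\sigma^2/2}g(\sigma)\,d\sigma,\qquad
\Sc_r:=\sup_{\|g\|_2=1}\|Sg\|_{L^q_yL^r_s}.
$$
Thus $\Sc_r$ is the best Strichartz constant for the one dimensional Schr\"odinger equation, with $y$ as the time variable. Put
$$
c_r:=3^{-1/2}\Big(\frac92\Big)^{1/q},\qquad
a_r:=\sqrt2\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\beta|^r d\beta\Big)^{1/r},\qquad
\A_r^*:=c_ra_r\Sc_r .
$$

\begin{theorem}\label{thm:criterion}
Let $2<r<\infty$. Then $\A_r\ge\A_r^*$. All real-valued extremising sequences are precompact modulo symmetries if and only if $\A_r>\A_r^*$, and in that case an extremiser exists.
\end{theorem}

The difficulty in using this criterion is that $\Sc_r$ is unknown for large $r$. For $g_0(\sigma)=\pi^{-1/4}e^{-\sigma^2/2}$ one has
\begin{equation}\label{eq:gauss}
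|Sg_0(y,s)|=\frac{e^{-s^2/(2+2y^2)}}{\pi^{1/4}(1+y^2)^{1/4}},\qquad
\|Sg_0\|_{L^q_yL^r_s}=\Big(\frac2r\Big)^{1/(2r)} .
\end{equation}
Gaussians are extremal for $r=6$ by Foschi \cite{Foschi} and Hundertmark and Zharnitsky \cite{HZ}. However, Gon\c calves, Negro and Oliveira e Silva \cite{GNO} showed that they are not even local maximisers for $r>10$. So we need a gain over $\A_r^*$ which is large enough to absorb a crude upper bound for $\Sc_r$.

Such a gain is provided by the inflection point of the cubic. A wave of low frequency hardly changes during the time in which a packet of high frequency crosses it. The two are orthogonal in $L^2$, but their amplitudes add once the supremum in time is taken. This effect is lost in the high frequency limit for every finite $r$, but it survives at a fixed large frequency when $r$ is large.

Next we turn to moderate exponents, where there is a second, smaller gain.

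\begin{theorem}\label{thm:seven}
If $7<r<\infty$, then $\A_r>c_ra_r(2/r)^{1/(2r)}$.
\end{theorem}

Together with Theorem \ref{thm:criterion} and \eqref{eq:gauss}, this gives the following.

\begin{corollary}\label{cor}
Let $7<r\le10$, and assume that Gaussians extremise $\Sc_r$. Then \eqref{eq:KPV} has an extremiser. In particular, \eqref{eq:510} has an extremiser if Gaussians extremise $\Sc_{10}$.
\end{corollary}

\begin{remark}
Theorems \ref{thm:existence}, \ref{thm:criterion} and \ref{thm:seven} are unconditional. Corollary \ref{cor} is conditional, in the same way as the existence theorem of Frank, Lieb and Sabin for the sphere \cite{FLS}. Gaussians are stable local maximisers for $2<r<10$ by \cite{GNO}, but we have not proved the hypothesis of the corollary, so \eqref{eq:510} is not settled here. We do not compute $r_0$. We make no claim about existence for $r\le7$, or about the conjecture of \cite{VFM}.
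\end{remark}

Section \ref{sec:limit} describes the high frequency limit, and Section \ref{sec:criterion} proves Theorem \ref{thm:criterion}. These two sections adapt the scheme of \cite{FS}, which is based on Lieb's method of the missing mass \cite{Lieb,BL}. The main new point is in Section \ref{sec:existence}, where we prove Theorem \ref{thm:existence}. Theorem \ref{thm:seven} is proved in Section \ref{sec:seven}.

\section{The high frequency limit}\label{sec:limit}
In this section and the next, $2<r<\infty$ is fixed. Hence $4<q<\infty$ and $-1/4<\alpha<1$. We write $\|\cdot\|_X$ for the norm of $L^qL^r$, where the outer variable is $x$ or $y$.

The approximation of Airy waves by Schr\"odinger waves is well known \cite{CCT,Tao,KKSV}. Here we need it with the roles of space and time exchanged. For $\eps>0$ and $g\in L^2(\R)$, let $P_\eps g$ be the real-valued function with
$$
\widehat{P_\eps g}(\xi)=(3/\eps)^{1/2}\,\xi\,g\Big(\frac{\xi^3-1}\eps\Big),\qquad\xi>0 .
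$$
Then $\|P_\eps g\|_2^2=2\int_{-1/\eps}^\infty|g|^2$. Every real $f\in L^2$ equals $P_\eps g$ for a unique $g$ vanishing on $(-\infty,-1/\eps)$. Define
\begin{gather*}
\phi_\eps(\sigma):=\frac9{2\eps^2}\Big(1+\frac{\eps\sigma}3-(1+\eps\sigma)^{1/3}\Big),\\
S_\eps g(y,s):=(2\pi)^{-1/2}\int_{-1/\eps}^\infty e^{is\sigma-iy\phi_\eps(\sigma)}(1+\eps\sigma)^{-\frac5{3q}}g(\sigma)\,d\sigma,\\
V_\eps g:=2\re\big(e^{i\Theta_\eps}S_\eps g\big),\qquad \Theta_\eps(y,s):=\frac s\eps+\frac{3y}{\eps^2}.
\end{gather*}
As $\eps\to0$, $\phi_\eps(\sigma)\to\sigma^2/2$ in $C^\infty_{\rm loc}$. Since $\alpha-1=-5/q$, the substitution $\xi^3=1+\eps\sigma$ gives
\begin{equation}\label{eq:change}
T_rP_\eps g(x,t)=(\eps/3)^{1/2}V_\eps g(y,s),\qquad y=\tfrac29\eps^2x,\quad s=\eps\big(t+\tfrac x3\big).
\end{equation}
This identity also holds for $r=\infty$. Taking norms,
\begin{equation}\label{eq:norms}
c_r\|V_\eps g\|_X=\|T_rP_\eps g\|_X\le\sqrt2\,\A_r\|g\|_2 .
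\end{equation}
Because $2e^{i\Theta_\eps}S_\eps g=V_\eps g-iV_\eps(ig)$, the operators $S_\eps:L^2\to X$ are bounded uniformly in $\eps$.

\begin{lemma}\label{le:limit}
Let $g\in L^2$. As $\eps\to0$, we have $S_\eps g\to Sg$ in $X$ and $\|V_\eps g\|_X\to\sqrt2\,a_r\|Sg\|_X$.
\end{lemma}

\begin{proof}
By uniform boundedness we may assume that $g\in C_c^\infty$. Then $S_\eps g\to Sg$ locally uniformly. For small $\eps$, van der Corput's lemma gives $|S_\eps g|\lesssim(1+|y|)^{-1/2}$. One integration by parts gives $|S_\eps g|\lesssim|s|^{-1}$ for $|s|\ge C(1+|y|)$. Hence
$$
|S_\eps g(y,s)|\lesssim\min\big\{(1+|y|)^{-1/2},\ (1+|y|)^{1/2}|s|^{-1}\big\}.
$$
The $L^r_s$ norm of the right side is a multiple of $(1+|y|)^{-2/q}$, which belongs to $L^q_y$. The first claim follows by dominated convergence.

For $z\in L^r(\R)$ we have $\|2\re(e^{i(s/\eps+\beta)}z(s))\|_{L^r_s}\to\sqrt2\,a_r\|z\|_r$, uniformly in $\beta\in\R$. This is clear for step functions, and it extends by density. Apply it to $z=Sg(y,\cdot)$ and use dominated convergence in $y$. Together with the first claim this gives the second.
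\end{proof}

\begin{lemma}\label{le:local}
Let $g_n\rightharpoonup0$ in $L^2(\R)$ and $\eps_n\to0$. Then $T_rg_n\to0$ and $S_{\eps_n}g_n\to0$ in $L^2_{\rm loc}(\R^2)$.
\end{lemma}

\begin{proof}
Fix $R>1$. Since $\alpha>-1/2$, the contribution of $|\xi|\le R$ to $T_rg_n$ is bounded and tends to zero pointwise. By Plancherel's theorem in $t$, the remaining part is $O(R^{\alpha-1})$ in $L^\infty_xL^2_t$. This proves the first claim.

For the second, write $\eps=\eps_n$ and $\tau=1+\eps\sigma$. Split the integral defining $S_\eps g_n$ into the regions
$$
E_1=\{|\sigma|\le R\},\qquad E_2=\{0<\tau\le\eps^6\},\qquad E_3=\{|\sigma|>R,\ \tau>\eps^6\}.
$$
The contribution of $E_1$ is bounded and tends to zero pointwise. By the Cauchy--Schwarz inequality, the squared modulus of the contribution of $E_2$ is at most a constant times
$$
\eps^{-1}\int_0^{\eps^6}\tau^{-\frac{10}{3q}}d\tau\lesssim\eps^{5-20/q}.
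$$
This tends to zero because $q>4$.

Finally, $\phi_\eps'=\frac3{2\eps}(1-\tau^{-2/3})$, so $\phi_\eps$ is monotone on each side of $\sigma=0$. By Plancherel's theorem in $y$, the squared $L^\infty_sL^2_y$ norm of the contribution of $E_3$ is at most a constant times
$$
\sup_{E_3}\frac{\tau^{-\frac{10}{3q}}}{|\phi_\eps'|}\lesssim\frac1R+\eps+\eps^{5-20/q}.
$$
Indeed, the quotient is $O(1/|\sigma|)$ for $\frac12\le\tau\le2$, it is $O(\eps)$ for $\tau\ge2$, and it is $O(\eps\tau^{\frac23-\frac{10}{3q}})$ for $\tau\le\frac12$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

The last lemma is a Br\'ezis--Lieb inequality for mixed norms; compare \cite[Appendix A]{FS}.

\begin{lemma}\label{le:split}
Let $p=\min\{q,r\}$. Suppose that $|U_n|\le U$ for some $U\in X$, and that $W_n$ is bounded in $X$ and tends to zero in $L^2_{\rm loc}$. Then
$$
\|U_n+W_n\|_X^p\le\|U_n\|_X^p+\|W_n\|_X^p+o(1).
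$$
\end{lemma}

\begin{proof}
Choose $R_n\to\infty$ so slowly that $R_n\|W_n\|_{L^2(K_n)}\to0$, where $K_n=[-R_n,R_n]^2$. Put $E_n=K_n\cap\{|W_n|\le1/R_n\}$. Then $|K_n\setminus E_n|\to0$, so $\|U1_{E_n^c}\|_X\to0$ by dominated convergence. Also $\|W_n1_{E_n}\|_X\lesssim R_n^{1/q+1/r-1}\to0$. We may therefore replace $U_n$ and $W_n$ by $U_n1_{E_n}$ and $W_n1_{E_n^c}$. These have disjoint supports, so $|U_n+W_n|^p=|U_n|^p+|W_n|^p$. Now use the triangle inequality in $L^{q/p}L^{r/p}$.
\end{proof}

\section{The compactness criterion}\label{sec:criterion}
We use the following known inverse theorem for $r=6$. It comes from the refined Strichartz inequality behind the profile decomposition of \cite{Shao}, and it appears in this form in \cite{FS}.

\begin{proposition}[\cite{Shao,FS}]\label{pr:inverse}
Let $(f_n)$ be bounded in $L^2$, and suppose that $\|T_6f_n\|_{L^6_{t,x}}$ does not tend to zero. Then, along a subsequence, there are $\gamma_n\in G$ and $\eta_n\in\R$ such that $\widehat{\gamma_nf_n}(\cdot+\eta_n)$ converges weakly in $L^2$ to a nonzero function.
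\end{proposition}

To apply it for general $r$, we note that for some $\vartheta=\vartheta(r)\in(0,1]$,
\begin{equation}\label{eq:interp}
\|T_rf\|_X\lesssim\|T_6f\|_{L^6_{t,x}}^\vartheta\|f\|_2^{1-\vartheta}.
\end{equation}
Indeed, if $r\ne6$, choose $r_1\in(2,\infty)$ so that $r$ lies strictly between $6$ and $r_1$. Let $\alpha_1$ be the value of $\alpha$ at $r_1$. Both $\alpha$ and $1/q$ are affine in $1/r$. For $\widehat f\in C_c^\infty(\R\setminus\{0\})$, apply the three lines theorem for mixed norms \cite{BP} to
$$
z\mapsto e^{z^2}D^{(1-z)\alpha_1+z/6}e^{-t\partial_x^3}f .
$$
On $\re z=0$ use \eqref{eq:KPV} and the unitarity of $D^{i\beta}$ on $L^2$. On $\re z=1$ use Mikhlin's bound $\|D^{i\beta}\|_{L^6\to L^6}\lesssim1+|\beta|$. This gives \eqref{eq:interp} for such $f$, and then for all $f$ by density.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The operator $T_r$ maps real functions to real functions. By the triangle inequality in $L^{q/2}L^{r/2}$,
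$$
\|T_rf\|_X^2\le\|T_r\re f\|_X^2+\|T_r\operatorname{Im}f\|_X^2 .
$$
Hence real-valued extremising sequences exist.

By \eqref{eq:norms} and Lemma \ref{le:limit}, for $g\neq0$,
$$
\lim_{\eps\to0}\frac{\|T_rP_\eps g\|_X}{\|P_\eps g\|_2}=c_ra_r\frac{\|Sg\|_X}{\|g\|_2}.
$$
So $\A_r\ge\A_r^*$. If equality holds, we obtain from compactly supported $g$ a real extremising sequence with Fourier supports in $\{||\xi|-1|\le1/n\}$. This sequence is not precompact modulo symmetries, because the mass of a fixed $L^2$ function on dilates of these sets tends to zero uniformly in the dilation.

Now assume $\A_r>\A_r^*$, and let $(f_n)$ be real and extremising. We show that, along a subsequence and after applying symmetries, it converges in $L^2$. Since this applies to every subsequence, it yields precompactness modulo symmetries, and the limit is an extremiser.

By \eqref{eq:interp} and Proposition \ref{pr:inverse} we may assume that $\widehat f_n(\cdot+\eta_n)\rightharpoonup\varphi\ne0$. As the $f_n$ are real, we may also assume that $\eta_n$ either converges or tends to $+\infty$. Put $p=\min\{q,r\}>2$.

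\textbf{Case I: $\eta_n$ converges.} Then $f_n\rightharpoonup f\ne0$. With $m=\|f\|_2^2$ we have $\|f_n-f\|_2^2\to1-m$. Lemmas \ref{le:local} and \ref{le:split} give
$$
\A_r^p\le\|T_rf\|_X^p+\A_r^p(1-m)^{p/2}\le\A_r^p\big(m^{p/2}+(1-m)^{p/2}\big).
$$
Since $p>2$ and $m>0$, this forces $m=1$. Hence $f_n\to f$ in $L^2$.

\textbf{Case II: $\eta_n\to+\infty$.} Put $\eps_n=3/\eta_n$. Write the function with Fourier transform $\eta_n^{1/2}\widehat f_n(\eta_n\xi)$ as $P_{\eps_n}g_n$, with $2\|g_n\|_2^2=1$. Explicitly, for $\sigma>-1/\eps_n$,
$$
g_n(\sigma)=(1+\eps_n\sigma)^{-1/3}\,\widehat f_n\Big(\eta_n+\frac3{\eps_n}\big((1+\eps_n\sigma)^{1/3}-1\big)\Big).
$$
The function $\frac3{\eps_n}((1+\eps_n\sigma)^{1/3}-1)$ tends to $\sigma$ in $C^1_{\rm loc}$, so $g_n\rightharpoonup\varphi$. With $m=2\|\varphi\|_2^2\in(0,1]$ we have $2\|g_n-\varphi\|_2^2\to1-m$. By Lemma \ref{le:limit},
$$
V_{\eps_n}g_n=2\re\big(e^{i\Theta_{\eps_n}}S\varphi\big)+V_{\eps_n}(g_n-\varphi)+o(1)\quad\text{in }X .
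$$
The first term is dominated by $2|S\varphi|$, and its norm tends to $\sqrt2\,a_r\|S\varphi\|_X$. The second term tends to zero in $L^2_{\rm loc}$ by Lemma \ref{le:local}. Lemma \ref{le:split} and \eqref{eq:norms} now give
$$
\A_r^p\le(\A_r^*)^pm^{p/2}+\A_r^p(1-m)^{p/2}<\A_r^p .
$$
So this case does not occur.
\end{proof}

\section{Existence of extremisers}\label{sec:existence}
We use Lieb's sharp Hardy--Littlewood--Sobolev inequality on the line \cite{Lieb}. For $0<\lambda<1$ and $\rho=2/(2-\lambda)$, it reads
\begin{equation}\label{eq:HLS}
\iint\frac{|h(y)h(y')|}{|y-y'|^\lambda}\,dy\,dy'\le C_\lambda\|h\|_\rho^2,\qquad
C_\lambda=\pi^{\lambda-\frac12}\frac{\Gamma(\frac{1-\lambda}2)}{\Gamma(1-\frac\lambda2)},
\end{equation}
with equality for $h=(1+y^2)^{-1/\rho}$. Put
$$
H:=(2\pi)^{-1/2}C_{1/2}=\frac{\Gamma(1/4)}{\sqrt{2\pi}\,\Gamma(3/4)}=1.18\ldots,\qquad
\psi(y):=\pi^{-1/4}(1+y^2)^{-1/4}.
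$$
Then $\|\psi\|_4=1$. The operator $D^{-1/2}$ is convolution with $(2\pi|y|)^{-1/2}$, so the Euler--Lagrange equation of \eqref{eq:HLS} for $\lambda=1/2$ is
\begin{equation}\label{eq:EL}
D^{-1/2}\psi^3=H\psi .
\end{equation}
By \eqref{eq:gauss}, $\psi$ is also the function $|Sg_0(\cdot,0)|$. Thus the extremiser of the Sobolev inequality and the peak height of a Schr\"odinger Gaussian have the same shape.

\begin{lemma}\label{le:upper}
$\limsup_{r\to\infty}(\A_r^*)^2\le\sqrt2\,H$.
\end{lemma}

\begin{proof}
The Schr\"odinger propagator over a time $y$ maps $L^{r'}_s$ to $L^r_s$ with norm at most $(2\pi|y|)^{-2/q}$. Applying this and \eqref{eq:HLS} to $SS^*$ gives
\begin{equation}\label{eq:TT}
\Sc_r^2\le(2\pi)^{-2/q}C_{2/q},\qquad 2<r\le\infty .
\end{equation}
As $r\to\infty$, the right side tends to $H$, while $c_r\to2^{-1/4}$ and $a_r\le\sqrt2$.
\end{proof}

The next proposition is the key step.

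\begin{proposition}\label{pr:lower}
$\liminf_{r\to\infty}\A_r^2\ge H+\sqrt2$.
\end{proposition}

\begin{proof}
Let $M=\liminf_{r\to\infty}\A_r$. If $\widehat f\in C_c^\infty(\R\setminus\{0\})$, then $T_rf\to T_\infty f$ uniformly on $\R^2$ as $r\to\infty$. Since $T_\infty f$ is continuous, for every $x$,
$$
\liminf_{r\to\infty}\|T_rf(x,\cdot)\|_{L^r_t}\ge\sup_t|T_\infty f(x,t)| .
$$
As $q\to4$, Fatou's lemma gives
\begin{equation}\label{eq:M}
\|T_\infty f\|_{L^4_xL^\infty_t}\le M\|f\|_2 .
\end{equation}

Let $u$ be real with $\widehat u\in C_c^\infty(\R\setminus\{0\})$, and let $g\in C_c^\infty(\R)$. We apply \eqref{eq:M} to
$$
f_\eps(x):=\lambda^{1/2}u(\lambda x)+P_\eps g(x),\qquad \lambda:=\tfrac29\eps^2 .
$$
For small $\eps$ the two summands have disjoint Fourier supports, so $\|f_\eps\|_2^2=\|u\|_2^2+2\|g\|_2^2$. In the variables of \eqref{eq:change}, where $y=\lambda x$, we have
$$
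T_\infty f_\eps(x,t)=\lambda^{1/4}\Big[T_\infty u(y,\lambda^3t)+2^{3/4}\re\big(e^{i\Theta_\eps}S_\eps g\big)(y,s)\Big].
$$

Fix $y$. Choose $s_\eps\in[0,2\pi\eps]$ such that
$$
e^{i\Theta_\eps(y,s_\eps)}Sg(y,0)=|Sg(y,0)| .
$$
The corresponding time is $t_\eps=s_\eps/\eps-y/(3\lambda)$, so $\lambda^3t_\eps\to0$. In other words, the first wave has not yet moved when a crest of the second one arrives. Also $S_\eps g(y,s_\eps)\to Sg(y,0)$. Therefore
$$
\liminf_{\eps\to0}\ \lambda^{-1/4}\sup_t|T_\infty f_\eps(y/\lambda,t)|
\ge\Big|D^{-1/4}u(y)+2^{3/4}|Sg(y,0)|\Big| .
$$
By Fatou's lemma and \eqref{eq:M},
\begin{equation}\label{eq:two}
\Big\|D^{-1/4}u+2^{3/4}|Sg(\cdot,0)|\Big\|_4\le M\big(\|u\|_2^2+2\|g\|_2^2\big)^{1/2}.
\end{equation}

The maps $u\mapsto D^{-1/4}u$ and $g\mapsto Sg(\cdot,0)$ are bounded from $L^2$ to $L^4$, by \eqref{eq:HLS} and by \eqref{eq:TT} with $r=\infty$. So \eqref{eq:two} holds for all real $u\in L^2$ and all $g\in L^2$. Take
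$$
u=D^{-1/4}\psi^3,\qquad g=2^{-1/4}g_0 .
$$
By \eqref{eq:EL}, $\|u\|_2^2=H$ and $D^{-1/4}u=H\psi$. By \eqref{eq:gauss}, $2\|g\|_2^2=\sqrt2$ and $2^{3/4}|Sg(\cdot,0)|=\sqrt2\,\psi$. Hence \eqref{eq:two} becomes $H+\sqrt2\le M(H+\sqrt2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Since $H<2+\sqrt2$, we have $H+\sqrt2>\sqrt2\,H$; the two numbers are $2.59\ldots$ and $1.66\ldots$. By Lemma \ref{le:upper} and Proposition \ref{pr:lower}, $\A_r>\A_r^*$ for all large finite $r$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{The second order correction}\label{sec:seven}
As in \cite{FLS,FS}, we expand the Strichartz quotient along a family of concentrating trial functions. For large $\Lambda$, let $f_\Lambda$ be the real function with
$$
\widehat f_\Lambda(\xi)=|\xi|^{-\alpha}\exp\Big(\Lambda\Big(|\xi|-\frac{|\xi|^3}3-\frac23\Big)\Big).
$$
Theorem \ref{thm:seven} is an immediate consequence of the following proposition.

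\begin{proposition}
Let $7<r<\infty$. As $\Lambda\to\infty$,
$$
\frac{\|T_rf_\Lambda\|_X}{\|f_\Lambda\|_2}\ge c_ra_r\Big(\frac2r\Big)^{\frac1{2r}}
\Big[1+\frac5{48\Lambda}\Big(1-\frac2r\Big)\Big(1-\frac7r\Big)+o\Big(\frac1\Lambda\Big)\Big].
$$
\end{proposition}

\begin{proof}
Put $\delta=\Lambda^{-1/2}$ and $L=\log\Lambda$. The argument has four steps.

\textbf{Step 1: the $L^2$ norm.} Note that $\alpha<1/2$. With $\xi=1+\delta z$ we have $2\Lambda(\xi-\xi^3/3-2/3)=-2z^2-\frac23\delta z^3$. Let $z$ be a centered Gaussian variable of variance $1/4$. By Laplace's method,
$$
\|f_\Lambda\|_2^2=\sqrt{2\pi}\,\delta\Big(1+\delta^2\,\mathbb E\Big[\alpha z^2+\tfrac12\big(\tfrac23z^3+2\alpha z\big)^2\Big]+o(\delta^2)\Big).
$$
The expectation equals $\frac5{96}+\frac12(\alpha+\alpha^2)$. Inserting $\alpha=\frac5{2r}-\frac14$ gives
\begin{equation}\label{eq:L2}
\|f_\Lambda\|_2=\Big(\frac{2\pi}\Lambda\Big)^{1/4}\Big(1+\delta^2\Big(\frac{25}{16r^2}+\frac5{16r}-\frac1{48}\Big)+o(\delta^2)\Big).
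\end{equation}

\textbf{Step 2: uniform asymptotics of the solution.} We have $T_rf_\Lambda=(2\pi)^{-1/2}\,2\re v$, where
$$
v=e^{-2\Lambda/3}\int_0^\infty e^{\Lambda(Z\xi-B\xi^3/3)}d\xi,\qquad Z=1+\frac{ix}\Lambda,\quad B=1-\frac{3it}\Lambda .
$$
Introduce coordinates $\theta\in(-\frac\pi2,\frac\pi2)$ and $w\in\R$ by
$$
x=\Lambda\tan\theta,\qquad t=-\frac\Lambda3\Big(\tan\theta+\frac{\delta w}{\cos\theta}\Big).
$$
Then $Z=e^{i\theta}/\cos\theta$ and $B=Z(1+\delta\omega w)$, where $\omega=ie^{-i\theta}$. Since we want a lower bound, we only consider $|w|\le L$. All error terms below are uniform in $\theta$. Set
$$
\kappa=(1+\delta\omega w)^{-1/2},\qquad\zeta=\tfrac23\Lambda Z\kappa .
$$
With $\beta=\frac\pi2-\theta$ we have $\re(Z\omega^n)=-\sin((n-1)\beta)/\sin\beta$. For $n\ge1$ this is at most $n-1$ in modulus. For $n=0,\dots,4$ its values are
$$
1,\quad 0,\quad -1,\quad -2\sin\theta,\quad 4\cos^2\theta-3 .
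$$
The binomial series for $\kappa$ therefore gives
\begin{equation}\label{eq:rezeta}
\re\zeta=\frac{2\Lambda}3-\frac{w^2}4+\frac5{12}\delta w^3\sin\theta+\frac{35}{192}\delta^2w^4(4\cos^2\theta-3)+O(\delta^3|w|^5).
\end{equation}
In particular $\re\zeta\ge\Lambda/2$. Both $B$ and $B\kappa^3=Z\kappa$ have positive real part, and $\arg\kappa$ is small. So we may rotate the contour to the ray $\xi=\kappa u$, $u>0$, and obtain
$$
v=e^{-2\Lambda/3}\kappa J(\zeta),\qquad J(\zeta):=\int_0^\infty e^{\frac32\zeta(u-u^3/3)}du .
$$
Uniformly for $\re\zeta>0$ and $|\zeta|\ge1$,
\begin{equation}\label{eq:J}
J(\zeta)=e^\zeta\Big(\frac{2\pi}{3\zeta}\Big)^{1/2}\Big(1+\frac5{72\zeta}+O(|\zeta|^{-2})\Big)+O(|\zeta|^{-1}).
\end{equation}
To see this, substitute $u-u^3/3=\frac23-\nu^2$, with $\nu$ increasing in $u$. Then
$$
J(\zeta)=e^\zeta\int_{-\sqrt{2/3}}^\infty e^{-\frac32\zeta\nu^2}u'(\nu)\,d\nu .
$$
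Here $u'$ is smooth with bounded derivatives, and $u'(\nu)=1-\frac\nu3+\frac5{24}\nu^2+O(\nu^3)$. A smooth cutoff near $\nu=0$ yields the first term of \eqref{eq:J}, by the stationary phase expansion for $\re\zeta\ge0$ \cite[Section 7.7]{Hormander}. The rest is integrated by parts. Its boundary terms at $\nu=-\sqrt{2/3}$ contribute $O(|\zeta|^{-1})$, and the remaining integral contributes $O(|e^\zeta||\zeta|^{-3})$.

It follows that
\begin{equation}\label{eq:v}
v=\Big(\frac{\pi\cos\theta}\Lambda\Big)^{1/2}e^{\ell+i\Phi}\big(1+O(\Lambda^{-2})\big),
\end{equation}
where the real functions $\ell$ and $\Phi$ are defined by
$$
\ell+i\Phi=\zeta-\frac{2\Lambda}3+\frac12\log\kappa+\frac5{72\zeta}-\frac{i\theta}2 .
$$
By \eqref{eq:rezeta}, $\ell=-\frac14w^2+\delta p_1+\delta^2p_2+O(\delta^3(1+|w|)^5)$, with
\begin{align*}
p_1&=\Big(\frac5{12}w^3-\frac w4\Big)\sin\theta,\\
p_2&=\frac{35}{192}w^4(4\cos^2\theta-3)-\frac{w^2}8\cos2\theta+\frac5{48}\cos^2\theta .
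\end{align*}

\textbf{Step 3: the integral in time.} We have $\partial_w\zeta=-i\kappa^3/(3\delta\cos\theta)$. Hence $1/\partial_w\Phi$ and its first three derivatives in $w$ are $O(\delta)$. By the series used in \eqref{eq:rezeta}, the first three derivatives of $\ell$ are $O(L)$. Moreover $e^{r\ell}\lesssim e^{-rw^2/8}$. Three integrations by parts give
$$
\int_{-L}^Le^{r\ell}e^{2ik\Phi}dw=O(\delta^3L^3)=o(\delta^2),
$$
uniformly over integers $k\ne0$; the boundary terms are smaller than any power of $\delta$. The Fourier series of $|\cos|^r$ converges absolutely. So, up to $o(\delta^2)$, we may replace $|\cos\Phi|^r$ by the mean of $|\cos|^r$ in $\int_{-L}^Le^{r\ell}|\cos\Phi|^rdw$.

Now expand $e^{r\ell}$. Let $\mathbb E$ denote expectation for a centered Gaussian variable $w$ of variance $2/r$, and put
$$
b(\theta):=\mathbb E\Big[p_2+\frac r2p_1^2\Big].
$$
Note that $\mathbb Ep_1=0$ and $|dt|=dw/(3\delta\cos\theta)$. From \eqref{eq:v} we obtain
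$$
\|T_rf_\Lambda(x,\cdot)\|_{L^r_t}\ge a_r\Lambda^{-1/2}\Big(\frac{4\pi\Lambda}{9r}\Big)^{\frac1{2r}}(\cos\theta)^{2/q}\big(1+\delta^2b(\theta)+o(\delta^2)\big).
$$

\textbf{Step 4: the integral in space.} Since $dx=\Lambda\,d\theta/\cos^2\theta$ and $\frac1q+\frac1{2r}=\frac14$,
\begin{equation}\label{eq:X}
\|T_rf_\Lambda\|_X\ge a_r\Big(\frac\pi\Lambda\Big)^{1/4}\Big(\frac4{9r}\Big)^{\frac1{2r}}\big(1+\delta^2\bar b+o(\delta^2)\big),
\end{equation}
where $\bar b$ is the mean of $b$ over $(-\frac\pi2,\frac\pi2)$. The moments of $w$ are $\mathbb Ew^2=2/r$, $\mathbb Ew^4=12/r^2$ and $\mathbb Ew^6=120/r^3$. Therefore
$$
\bar b=\Big(-\frac{35}{16r^2}+\frac5{96}\Big)+\Big(\frac{125}{24r^2}-\frac5{8r}+\frac1{32}\Big)
=\frac{145}{48r^2}-\frac5{8r}+\frac1{12}.
$$
Divide \eqref{eq:X} by \eqref{eq:L2}. The leading factor is $c_ra_r(2/r)^{1/(2r)}$, because $c_r=2^{-1/4}(2/9)^{1/(2r)}$. The coefficient of $\delta^2$ is
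$$
\bar b-\Big(\frac{25}{16r^2}+\frac5{16r}-\frac1{48}\Big)
=\frac5{48}\Big(\frac{14}{r^2}-\frac9r+1\Big)
=\frac5{48}\Big(1-\frac2r\Big)\Big(1-\frac7r\Big).
$$
This completes the proof.
\end{proof}

\end{document}
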